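\documentclass[12pt,reqno]{amsart}
\usepackage[text={430pt,660pt},centering]{geometry}
\usepackage{amssymb,amsthm,enumitem,esint}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\Mix}{\mathcal{M}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dec}{e^{-c\lambda_\ep t}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Uniform-in-diffusivity mixing in parallel shear flows]{Uniform-in-diffusivity mixing in parallel shear flows: localized rates and arbitrary cross-sections}
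\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a diffusing passive scalar in a parallel shear flow. For one-dimensional profiles whose critical points have finite order, we prove that each Fourier mode is the inviscid phase times an amplitude which is bounded in $W^{1,1}$, uniformly in time and diffusivity, and decays there at the enhanced dissipation rate. This strengthens the mixing theorem of Albritton and Beekie and answers their question on localized mixing. We then treat every non-constant analytic profile on a compact analytic cross-section of any dimension, with or without walls. Each inviscid rate $t^{-\alpha}\log^m t$ with $\alpha<1$ is shown to hold uniformly in the diffusivity. For Morse profiles in dimension at least two we obtain the optimal rate $t^{-1}$. For merely continuous profiles, diffusion can destroy every rate. The proofs use a vector field whose coefficients are frozen at the point of observation.
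\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An incompressible flow mixes a passive scalar by sending its variations to scales too fine for smooth observables to detect. Molecular diffusion acts on the same scales, so a mixing rate computed without diffusion need not survive it.

We study this issue for parallel shear flows. The model is
\begin{equation}\label{eq:ad}
\p_t f+b(y)\p_x f=\kappa(\p_x^2+\Delta_y)f,\qquad (x,y)\in\T\times M,\quad \kappa\in[0,1].
\end{equation}
The cross-section $M$ is a smooth, compact, connected Riemannian manifold of dimension $d\ge1$. If it has a boundary, we impose Neumann conditions. An interval describes a channel, and a planar domain describes a pipe. The real datum $f^{\rm in}$ always has mean zero in $x$.

The Fourier coefficient in $x$ of index $k\geq1$ is $f_k(t)=e^{-\kappa k^2t}u(kt)$, where
\begin{equation}\label{eq:u}
\p_tu+ibu=\ep\Delta u,\qquad u(0)=g,
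\end{equation}
with $\ep=\kappa/k$ and $g=f_k^{\rm in}$. Negative $k$ are recovered by conjugation. We write $u(t)=S_tg$ and define the \emph{amplitude} $a$ by
\[
u(t,y)=e^{-itb(y)}a(t,y).
\]
When $\ep=0$, the amplitude equals $g$, and mixing is the decay of the oscillatory integrals $\int e^{-itb}g\phi\,dy$. If $M=\T$ and $b'$ vanishes to order at most $N$, these decay like $t^{-1/(N+1)}$. Albritton and Beekie \cite[Theorem~1.2]{AB} proved that this rate persists for small $\kappa>0$:
\begin{equation}\label{eq:AB}
\|f(t)\|_{L^2_xH^{-1}_y}\les\langle t\rangle^{-\frac1{N+1}}e^{-c\kappa^{\frac{N+1}{N+3}}t}\|f^{\rm in}\|_{L^2_xH^1_y}.
\end{equation}
This is the rate of the worst critical point of a one-dimensional profile. We ask for more:
\begin{quote}
\textbf{(Q) How much of the inviscid theory survives diffusion?}
\end{quote}
Our answer has two parts.
\begin{enumerate}[leftmargin=*,label=(\Roman*)]
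\item In one dimension, the amplitude stays bounded in $W^{1,1}$. Hence every inviscid estimate for $W^{1,1}$ data holds with diffusion, including \eqref{eq:AB} and its localized form.
\item In any dimension, inviscid rates persist for all analytic profiles, with a loss of at most one logarithm at the endpoint rate $t^{-1}$. They can fail completely for continuous profiles.
\end{enumerate}

\subsection{Localized mixing rates}

\begin{assumption}\label{as:b}
For some integer $N\ge0$, the real function $b$ belongs to $C^{N+2}(M)$, and at each point of $M$ it has a non-zero derivative of some order between $1$ and $N+1$.
\end{assumption}

We set $\lambda_\ep:=\ep^{\frac{N+1}{N+3}}$.

\begin{theorem}\label{thm:1}
Let $M$ be a circle or a compact interval, and let $b$ satisfy Assumption~\ref{as:b}. There exist $C,c>0$ such that, for all $\ep\in[0,1]$, $t\ge0$ and $g\in W^{1,1}(M)$,
\begin{equation}\label{eq:main}
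\|e^{itb}S_tg\|_{W^{1,1}}\le C\dec\|g\|_{W^{1,1}}.
\end{equation}
\end{theorem}

As soon as $b$ has a critical point, $W^{1,1}$ cannot be replaced by $W^{1,p}$ for any $p>1$; see Remark~\ref{rem:p}.

To state the consequence for mixing, let $\gamma_j$ be the zeros of $b'$, of which there are finitely many, and let $m_j\le N$ be their orders. Fix disjoint closed intervals $I_j$ that are neighborhoods of the $\gamma_j$ in $M$, and define
\[
w_t(y):=\langle tB_t(y)\rangle,\qquad B_t(y):=|y-\gamma_j|^{m_j}+\langle t\rangle^{-\frac{m_j}{m_j+1}}\quad\text{on }I_j.
\]
Off these intervals, $B_t$ may be any function with Lipschitz norm bounded uniformly in $t$, for instance $|b'|$. We write $W^{-1,\infty}$ for the dual of $W^{1,1}$, and $\|f\|_{\ell^2_kX}^2=\sum_k\|f_k\|_X^2$.

\begin{corollary}\label{cor:loc}
In the setting of Theorem~\ref{thm:1}, the solution of \eqref{eq:ad} satisfies, for all $\kappa\in[0,1]$ and $t\ge0$,
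\begin{equation}\label{eq:loc}
\langle t\rangle^{\frac1{N+1}}\|f(t)\|_{\ell^2_kW^{-1,\infty}_y}+\|w_tf(t)\|_{\ell^2_kW^{-1,\infty}_y}\les e^{-c\lambda_\kappa t}\|f^{\rm in}\|_{\ell^2_kW^{1,1}_y}.
\end{equation}
\end{corollary}

Since $H^1\subset W^{1,1}$, the first term gives \eqref{eq:AB}. The second says that the scalar mixes at the rate $t^{-1/(m_j+1)}$ near $\gamma_j$ and at the rate $(t|b'(y)|)^{-1}$ elsewhere. This answers Question~(I) of \cite[Section~4]{AB}, where it was suggested that leakage between streamlines might prevent such a bound from holding for all time.\footnote{The regularizing term printed in \cite{AB} is $t^{-1/(m+1)}$. We read it as the regularizing length, which gives $t^{-m/(m+1)}$. The two agree for $m=1$. For $m\ge2$ the literal version fails already at $\kappa=0$, by stationary phase. A constant factor in $B_t$ does not affect our proof.}

\subsection{Arbitrary cross-sections}

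In higher dimensions the inviscid rate is no longer determined by $N$. We measure mixing by the decay of Lipschitz correlations and compare it with the volume of slabs around level sets:
\[
\Mix_\ep(t):=\sup_{\|g\|_{\Lip},\|\phi\|_{\Lip}\le1}\Big|\int_M\phi\,S_tg\,dy\Big|,\qquad
\sigma(\delta):=\sup_{\theta\in\R}\big|\{|b-\theta|\le\delta\}\big|.
\]
Here $\|g\|_{\Lip}=\|g\|_\infty+\|\nabla g\|_\infty$. Analyticity below is understood up to and across the boundary. By compactness, a non-constant analytic profile satisfies Assumption~\ref{as:b} for some $N$.

\begin{theorem}\label{thm:2}
The following bounds hold uniformly in $\ep\in[0,1]$ and $t>0$.
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item Let $M$, its metric, its boundary and $b$ be real-analytic. Let $b$ be non-constant, with $N$ as in Assumption~\ref{as:b}. Then
\begin{equation}\label{eq:an}
\Mix_\ep(t)\les\dec\,\sigma(1/t)\les\dec\,\frac1t\int_0^t\Mix_0(s)\,ds.
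\end{equation}
\item Let $d\ge2$, and let $b$ be a smooth function whose critical points are non-degenerate and lie off $\p M$. Then
\begin{equation}\label{eq:morse}
\Mix_\ep(t)\les\langle t\rangle^{-1}e^{-c\sqrt\ep\,t}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) places no restriction on the singularities of $b$. They may be degenerate, non-isolated, or located on the wall. It shows that, for $0<\alpha<1$ and $m\ge0$,
\[
\Mix_0(t)\les\langle t\rangle^{-\alpha}\log^m(2+t)\quad\Longrightarrow\quad
\Mix_\ep(t)\les\langle t\rangle^{-\alpha}\log^m(2+t)\,\dec.
\]
On the unit disk, for example, $b=y_1^3-3y_1y_2^2$ mixes at the rate $t^{-2/3}$ and $b=y_1^2y_2^2$ at the rate $t^{-1/2}\log t$. The second inequality in \eqref{eq:an} shows that neither rate can be improved.

The choice $g=1$, $\phi=e^{itb}$ gives $\Mix_0(t)\gtrsim\langle t\rangle^{-1}$ for every Lipschitz $b$. Thus the algebraic rate in (b) is optimal. At the endpoint $\alpha=1$, part (a) loses at most one logarithm, and none if $\sigma(\delta)\les\delta$.

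\begin{remark}
For $s>1+d/2$, summing \eqref{eq:an} over $k$ gives the analogue of \eqref{eq:AB},
\[
\|f(t)\|_{L^2_x(H^s_y)^*}\les\sigma(1/t)\,e^{-c\lambda_\kappa t}\|f^{\rm in}\|_{L^2_xH^s_y}.
\]
Theorem~\ref{thm:2} also covers vortices in a disk, which are part of Question~(IV) in \cite{AB}. Indeed, for the velocity $\Omega(|y|)y^\perp$, the angular mode $f_k(r)e^{ik\theta}$ solves \eqref{eq:u} on the disk with $b=\Omega(|y|)$, after the same rescaling of time.
\end{remark}

Some hypothesis on the profile is necessary.

\begin{proposition}\label{pr:rough}
Let $M=[0,1]$, and let $\psi>0$ be any function tending to zero at infinity. There is a continuous profile $b$ such that $\|S_t\|_{W^{1,1}\to W^{-1,\infty}}\les\langle t\rangle^{-1}$ when $\ep=0$, while $\Mix_{\ep_n}(t_n)/\psi(t_n)\to\infty$ along some sequences $\ep_n\to0$ and $t_n\to\infty$.
\end{proposition}

\subsection{Comparison with existing literature}

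The estimate \eqref{eq:AB} was obtained in \cite{AB} from pointwise resolvent bounds. Liss and Luan \cite{LL} gave stochastic proofs for smooth profiles on $\T$ and improved the norms to $\ell^2_kW^{1,1}\to\ell^2_kW^{-1,\infty}$. Their Theorem~1.1 is the first term of \eqref{eq:loc} without the exponential factor. They also prove an estimate that is uniform in $x$, which we do not consider. Neither paper bounds the amplitude or proves the localized estimate.

The vector field $\p_y+itb'(y)$ is a standard tool in inviscid damping \cite{WZZ}. Coti Zelati \cite{CZ} combined it with hypocoercivity to prove uniform mixing for monotone shears. For the profile $b=y_3$ on the sphere, Coti Zelati, Dietert and G\'erard-Varet \cite{CDG} built a modified field and obtained mixing up to the enhanced dissipation time, with logarithmic losses. For Lipschitz data, \eqref{eq:morse} gives the rate $t^{-1}$ in that setting for all time and without logarithms. It does not give their faster rates for special observables. Vector field estimates for sinusoidal shears in several dimensions appear in \cite{GHT}. We know of no earlier sharp uniform rates for general degenerate profiles when $d\ge2$.

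Enhanced dissipation for degenerate shears goes back to \cite{BCZ}. See \cite{CG} for higher-dimensional cross-sections and \cite{CCW} for rough profiles. Streamline-wise estimates were proved by Gardner, Liss and Mattingly \cite{GLM} and by He \cite{He}. Our Proposition~\ref{pr:ed} is a variant of these that is valid in any dimension, and the local time scale behind it is the one identified in \cite{GLM}.

Resolution of singularities is a classical tool for oscillatory integrals \cite{Ati,Var,AGV}, and the principle that such integrals are controlled by slab volumes is developed in \cite{BGZZ}. For $d\ge3$, decay rates can be unstable under perturbations of an analytic phase \cite{Var}. This is an obstacle to arguing path by path with a random phase, as is done in \cite{LL} for $d=1$. We keep the phase $tb$ fixed and put the whole effect of diffusion into the amplitude.

\subsection{Dimensional analysis}

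By time $t$, a particle starting at $y$ has diffused a distance $\ell$, and the phases it can accumulate differ by about $\omega$, where
\begin{equation}\label{eq:omega}
\ell:=\sqrt{\ep t},\qquad \omega(t,y):=t\osc(y,\ell).
\end{equation}
Here $\osc(y,r)$ is the maximum minus the minimum of $b$ on the closed ball $B(y,r)$. Diffusion should be negligible where $\omega\ll1$ and should erase the solution where $\omega\gg1$. The dimensionless Taylor coefficients of $b$ at this scale are
\begin{equation}\label{eq:xi}
\xi_\beta(y):=t\ell^{|\beta|}\p^\beta b(y).
\end{equation}
This suggests that the amplitude behaves like a bounded Lipschitz function of $y$ and of the quantities $\arctan\xi_\beta$. Such a function can be steep, but its total variation is bounded. Estimates \eqref{eq:1d} and \eqref{eq:grad} below are the rigorous form of this picture.

\section{Mixing via frozen vector fields}

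For $\ep=0$ we have $a=g$, and the proofs below apply with all estimates on $a$ trivial. We therefore take $\ep\in(0,1]$. Assumption~\ref{as:b} is in force. Implicit constants never depend on $\ep$, $t$, the point $y$ or the data.

We fix a finite atlas whose charts are cubes $(-3r_0,3r_0)^d$, or half-cubes $\{y_d\ge0\}$ at the boundary. Boundary charts are normal coordinates, so that $y_d=\dist(y,\p M)$ and $\p_d$ is the unit normal. The \emph{cores} $\{\max_i|y_i|<r_0\}$ are assumed to cover $M$. In the analytic case the charts are analytic.

Let $P_t=e^{\ep t\Delta}$, with kernel $p_t$. For $r=\sqrt{\ep t}\le1$, we use the standard bounds
\begin{equation}\label{eq:heat}
p_t(y,z)\les r^{-d}e^{-\frac{\dist(y,z)^2}{Cr^2}},\qquad p_t(y,z)\gtrsim r^{-d}\ \text{ if }\dist(y,z)\le3r,
\end{equation}
and the Poincar\'e inequality $\int_B|h-\fint_Bh|^2\les r^2\int_B|\nabla h|^2$ on balls $B$ of radius $2r$. See \cite{SC}, applied to the double of $M$ if there is a boundary. The Trotter formula gives $|S_tg|\le P_t|g|$. Hence $S_t$ has a symmetric kernel $\Gamma_t$ with $|\Gamma_t|\le p_t$.

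\subsection{Pointwise bounds}

\begin{lemma}\label{lem:osc}
For $y$ in a core, $0<r\le1$, $\Lambda\ge1$ and $1\le|\beta|\le N+1$,
\[
\osc(y,r)\gtrsim r^{N+1},\qquad \osc(y,\Lambda r)\les\Lambda^{N+1}\osc(y,r),\qquad r^{|\beta|}|\p^\beta b(y)|\les\osc(y,r).
\]
\end{lemma}

\begin{proof}
Let $T(r)=\sum_{1\le|\beta|\le N+1}r^{|\beta|}|\p^\beta b(y)|$. By Assumption~\ref{as:b} and compactness, $T(r)\gtrsim r^{N+1}$. For small $r$, the ball $B(y,r)$ lies in a coordinate ball of radius $Cr$ and contains a coordinate half-ball of radius $r/C$, both centered at $y$. Taylor's theorem and the equivalence of norms on polynomials of degree at most $N+1$ give
\[
C^{-1}T(r)-Cr^{N+2}\le\osc(y,r)\le CT(r)+Cr^{N+2}.
\]
Thus $\osc(y,r)\approx T(r)$ for $r$ below a fixed $r_1>0$, while $\osc(y,r)\approx1$ for $r\ge r_1$. The three claims follow.
\end{proof}

In particular, for $\ep t\le1$,
\begin{equation}\label{eq:xiom}
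t\ell^{N+1}+\sum_{1\le|\beta|\le N+1}|\xi_\beta(y)|\les\omega(t,y).
\end{equation}
The next proposition is proved in Appendix~\ref{app:ed}.

\begin{proposition}\label{pr:ed}
There is $c>0$ such that $\|S_t\|_{L^1\to L^1}=\|S_t\|_{L^\infty\to L^\infty}\les\dec$ for all $t\geq0$. Moreover, for $0<\ep t\le1$ and every $K\ge0$,
\[
\int_M|\Gamma_t(y,z)|\,dz\les_K\dec(1+\omega(t,y))^{-K}.
\]
\end{proposition}

Times beyond the diffusive scale will be handled by the observation that
\begin{equation}\label{eq:late}
\ep t\ge1\quad\Longrightarrow\quad\lambda_\ep t\ge t^{\frac2{N+3}}\quad\Longrightarrow\quad(1+t)\dec\les e^{-c\lambda_\ep t/2}.
\end{equation}

For earlier times we use the following notation. Fix $(t,y)$ with $0<\ep t\le1$, and put
\[
\omega:=\omega(t,y),\qquad W(z):=e^{\dist(y,z)/\ell},\qquad E:=\dec(1+\omega)^{-K}.
\]
A bound involving $E$ is asserted for every $K$. Its implicit constant may depend on $K$. The constant $c>0$ does not, although it may decrease from line to line. Thus $E^{1/2}$ and $(1+\omega)^qE$, for fixed $q$, can again be written as $E$.

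For $s\in[t/4,t]$, Lemma~\ref{lem:osc} bounds both $\omega(s,z)/\omega$ and its reciprocal by $C(1+\dist(y,z)/\ell)^{N+1}$. Together with Proposition~\ref{pr:ed}, this gives, for each $q\in\R$,
\begin{equation}\label{eq:W1}
(1+\omega(s,z))^q\les_q(1+\omega)^qW(z),\qquad\int_M|\Gamma_s(z,z')|\,dz'\les EW(z).
\end{equation}
The Gaussian bound in \eqref{eq:heat} gives
\begin{equation}\label{eq:W2}
P_sW^q\les_qW^q,\qquad 0\le s\le t,\quad q\geq0.
\end{equation}

\begin{lemma}\label{lem:duh}
Suppose that, for some fixed $q\ge0$,
\[
t|h(s,z)|\les\begin{cases}(t/s)^{1/2}(1+\omega)^qW(z)^q,&0<s\le t/2,\\ EW(z)^q,&t/2\le s\le t.\end{cases}
\]
Then $\big|\int_0^t[S_{t-s}h(s)](y)\,ds\big|\les E$.
\end{lemma}

\begin{proof}
Note that $W(y)=1$. For $s\ge t/2$, use $|S_{t-s}h|\le P_{t-s}|h|$ and \eqref{eq:W2}. For $s\le t/2$, the Cauchy--Schwarz inequality, \eqref{eq:W1} and \eqref{eq:W2} give
\[
|S_{t-s}h(s)|(y)\le\Big(\int|\Gamma_{t-s}(y,z)|\,dz\Big)^{\frac12}\big(P_{t-s}|h(s)|^2\big)(y)^{\frac12}\les\frac{E^{1/2}(1+\omega)^q}{\sqrt{st}}.
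\]
Now integrate in $s$.
\end{proof}

\subsection{Overview of the proof}

Let $X$ be a real vector field and $\theta$ a real constant. If $u$ solves \eqref{eq:u}, then $J(s):=Xu(s)+is\theta u(s)$ solves
\begin{equation}\label{eq:J}
(\p_s+ib-\ep\Delta)J=h:=\ep[X,\Delta]u-i(Xb-\theta)u,\qquad J(0)=Xg.
\end{equation}
If $J$ satisfies the boundary condition, it follows that
\begin{equation}\label{eq:duh}
J(t,y)=[S_tXg](y)+\int_0^t[S_{t-s}h(s)](y)\,ds.
\end{equation}
We choose $\theta=(Xb)(y)$, so that $J(t,y)=e^{-itb(y)}Xa(t,y)$. Each point of observation thus has its own vector field.

The usual field $X+is(Xb)$ commutes with transport, but its commutator with diffusion grows in time. Freezing the coefficient removes that commutator. The price is the term $(Xb-\theta)u$, which vanishes at $y$ and is seen by \eqref{eq:duh} only within distance about $\ell$ of $y$. Its Taylor coefficients are the derivatives $X\xi_\beta$, and the factor $E$ will make them integrable.

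\subsection{Proof of Theorem~\ref{thm:1}}

We first take $M$ to be a circle. By density we may assume that $g$ is smooth, with $\|g\|_{W^{1,1}}=1$. Take $X=\p_y$, which commutes with $\Delta$. The $L^1$ norm of $a$ is controlled by Proposition~\ref{pr:ed}, so it remains to estimate $a'=\p_ya$.

If $\ep t\ge1$, then \eqref{eq:duh} with $\theta=0$ gives $\|u'(t)\|_{L^1}\les(1+t)\dec$. Since $|a'|\le|u'|+t|b'||u|$, the claim follows from \eqref{eq:late}.

Let $\ep t\le1$ and $\theta=b'(y)$. Write $\xi_j=t\ell^jb^{(j)}$. Taylor's theorem and \eqref{eq:xiom} give
\begin{equation}\label{eq:tay}
t|b'(z)-b'(y)|\les\Big(\sum_{j=1}^N|\xi_j'(y)|+\omega\Big)W(z).
\end{equation}
We have $|u|\les1$ at all times, and $|u(s,z)|\les EW(z)$ for $s\in[t/2,t]$ by \eqref{eq:W1}. Lemma~\ref{lem:duh} and \eqref{eq:duh} therefore yield
\begin{equation}\label{eq:1d}
|a'(t,y)|\les|S_tg'|(y)+E\Big(1+\sum_{j=1}^N|\xi_j'(y)|\Big).
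\end{equation}
The first term has $L^1$ norm $\les\dec$ by Proposition~\ref{pr:ed}.

For the second, cover $M$ by finitely many intervals $I$, on each of which $|b^{(m+1)}|\gtrsim1$ for some $0\le m\le N$. If $j>m$, then $|\xi_j'|\les t\ell^{m+1}\les\omega$ on $I$ by \eqref{eq:xiom}, so $E|\xi_j'|\les\dec$. If $j\le m$, then $b^{(j+1)}$ has at most $m-j$ zeros in $I$ by Rolle's theorem. Since $|\xi_j|\les\omega$,
\[
\int_IE|\xi_j'|\,dy\les\dec\int_I|(\arctan\xi_j)'|\,dy\le\pi(m-j+1)\dec.
\]
This proves \eqref{eq:main} on the circle.

\subsection{Changes needed for a channel}

If $M$ is an interval, reflect $b$, $g$ and $u$ evenly to a circle. The reflected profile is Lipschitz, and it is $C^{N+2}$ on each half. The function $\osc(y,r)$ is unchanged, so Lemma~\ref{lem:osc} holds away from the two walls. The proof of Proposition~\ref{pr:ed} uses only that lemma, with $|\beta|=1$ and almost everywhere, so it also applies. Formula \eqref{eq:duh} remains valid because the source $h$ is bounded.

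Let $\delta(y)$ be the distance to the walls. The bound \eqref{eq:tay} holds when $\dist(y,z)<\delta(y)$. For all other $z$ we have $1\le W(z)e^{-\delta(y)/\ell}$, and hence
\[
t|b'(z)-b'(y)|\les\ell^{-1}\big(\omega(t,z)+\omega\big)\les\ell^{-1}e^{-\delta(y)/\ell}(1+\omega)W(z)^2.
\]
So \eqref{eq:1d} acquires the extra term $E\ell^{-1}e^{-\delta(y)/\ell}$, whose integral is $\les\dec$. This completes the proof of Theorem~\ref{thm:1}. \qed

\begin{remark}\label{rem:p}
Let $\gamma$ be a critical point of order $m$. Take $g=1$ and $t=\delta\ep^{-\frac{m+1}{m+3}}$. Duhamel's formula relative to $P_t$ gives $|a(t,\gamma)-1|\les\omega(t,\gamma)\les\delta^{(m+3)/2}$. Fix $\delta$ so that $|a(t,\gamma)|\ge1/2$. At distance $R\ell$ from $\gamma$, and for small $\ep$, we have $\omega\gtrsim\delta^{(m+3)/2}R^m$. By Proposition~\ref{pr:ed}, $|a|\le1/4$ there once $R$ is a large constant. Hence $\|a'(t)\|_{L^p}\gtrsim\ell^{1/p-1}$, which is unbounded as $\ep\to0$ if $p>1$.
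\end{remark}

\subsection{Proof of Corollary~\ref{cor:loc}}

For $k\ge1$, Theorem~\ref{thm:1} and the inequality $k\lambda_{\kappa/k}\ge\lambda_\kappa$ give $f_k(t)=e^{-iktb}a_k$, with $\|a_k\|_{W^{1,1}}\les e^{-c\lambda_\kappa t}\|f_k^{\rm in}\|_{W^{1,1}}$. The case $t\le1$ is now immediate. Let $t\ge1$. Since $W^{1,1}$ is an algebra, an integration by parts reduces \eqref{eq:loc} to
\[
\Big|\int_Ie^{-iktb}\,dy\Big|\les t^{-\frac1{N+1}},\qquad\Big|\int_Iw_te^{-iktb}\,dy\Big|\les1,
\]
uniformly over intervals $I$ and $k\geq1$. The first bound is van der Corput's lemma \cite[Chapter~VIII]{Stein} near the critical points, and one integration by parts away from them.

For the second, let $Z$ be the union of the sets $\{y\in I_j:|y-\gamma_j|\le t^{-1/(m_j+1)}\}$. Then $\int_Zw_t\les1$. On $I_j\setminus Z$, write
\[
\frac{w_t}{tb'}=\frac{|y-\gamma_j|^{m_j}}{b'}\cdot\frac{w_t}{t|y-\gamma_j|^{m_j}}.
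\]
On either side of $\gamma_j$, the first factor is $C^1$ up to $\gamma_j$, and the second is monotone and uniformly bounded. Off the intervals $I_j$, the quotient $w_t/(tb')$ has bounded Lipschitz norm. Thus it is uniformly bounded, with uniformly bounded variation, on each component of $M\setminus Z$. As $tb'e^{-iktb}$ has the bounded primitive $ik^{-1}e^{-iktb}$, a last integration by parts finishes the proof. \qed

\section{Arbitrary cross-sections}

In this section we prove Theorem~\ref{thm:2}. We first bound directional derivatives of the amplitude, without using analyticity. We then integrate by parts in coordinates adapted to $b$.

\subsection{The gradient of the amplitude}

In a chart, let $|\xi|^2=\sum_{1\le|\beta|\le N}\xi_\beta^2$. Put $\zeta=y_d/\ell$ in boundary charts and $\zeta=0$ in the others.

\begin{proposition}\label{pr:grad}
Let $\|g\|_{\Lip}\le1$ and $0<\ep t\le1$. For $y$ in a core and $v\in\R^d$,
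\begin{equation}\label{eq:grad}
|v\cdot\p a(t,y)|\les\dec\bigg(|v|+\sum_{1\le|\beta|\le N}\frac{|v\cdot\p\xi_\beta(y)|}{1+|\xi(y)|^2}+\frac{|v\cdot\p\zeta(y)|}{1+\zeta(y)^2}\bigg).
\end{equation}
\end{proposition}

It matters that the same direction $v$ appears on both sides. Curvature and walls produce commutators, which we control with the next lemma. It is proved in Appendix~\ref{app:ed}.

\begin{lemma}\label{lem:reg}
Let $\|g\|_{\Lip}\le1$, and set $D:=|u|+\ell|\nabla u|+\ell^2|\nabla^2u|$. Then
\[
D(s,z)\les\begin{cases}(t/s)^{1/2}(1+\omega)^2W(z),&0<s\le t,\\ EW(z)^2,&t/2\le s\le t.\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:grad}]
We treat a boundary chart. In an interior chart, omit $X_1$ and the terms it produces.

Let $\chi$ be a product of one-dimensional cut-offs, supported in the chart and equal to $1$ on $\{\max_i|z_i|\le2r_0\}$. Let $\eta$ be smooth, with $\eta=1$ on $[0,1/2]$ and $\eta=0$ on $[1,\infty)$. Define
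\[
X:=X_0-X_1,\qquad X_0:=\chi\,v\cdot\p,\qquad X_1:=v_d\,\chi\,\eta(z_d/\ell)\,\p_d,\qquad\theta:=v\cdot\p b(y).
\]
Near $\p M$, the field $X$ is tangential and its coefficients do not depend on $z_d$. Therefore $J=Xu+is\theta u$ satisfies the Neumann condition. Since $b\in C^2$, Schauder theory shows that $J$ is a classical solution of \eqref{eq:J} for $s>0$. Also $J(s)\to Xg$ in $L^2$ as $s\to0$, because $g\in H^1$. So \eqref{eq:duh} holds.

We now estimate $h$. As $\ep t=\ell^2\le1$,
\[
t\ep|[X_0,\Delta]u|\les|v|D.
\]
Taylor's theorem and \eqref{eq:xiom} give
\[
t|X_0b(z)-\theta|\les\Big(\sum_{1\le|\beta|\le N}|v\cdot\p\xi_\beta(y)|+|v|\omega\Big)W(z)
\]
on $\{\max_i|z_i|\le2r_0\}$. This also holds outside that cube, where $\ell^{N+1}W\gtrsim1$. The terms involving $X_1$ are supported in $\{z_d\le\ell\}$, where $1\les e^{-y_d/\ell}W(z)$. On that set,
\[
t\ep|[X_1,\Delta]u|+t|X_1b||u|\les|v_d|\,\ell^{-1}(1+\omega(t,z))D.
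\]
Altogether, using \eqref{eq:W1}, we have $t|h|\les\Theta(1+\omega)W^2D$, where
\[
\Theta:=|v|+\sum_{1\le|\beta|\le N}|v\cdot\p\xi_\beta(y)|+|v_d|\,\ell^{-1}e^{-y_d/\ell}.
\]
Lemmas~\ref{lem:reg} and~\ref{lem:duh} bound the integral in \eqref{eq:duh} by $CE\Theta$. Proposition~\ref{pr:ed} gives $|S_tXg|(y)\les E|v|$. Finally,
\[
e^{-itb(y)}\,v\cdot\p a(t,y)=J(t,y)+X_1u(t,y).
\]
The last term vanishes unless $y_d\le\ell$, and in that case it is $\les|v_d|\ell^{-1}E$ by Lemma~\ref{lem:reg}. Thus $|v\cdot\p a|\les E\Theta$. Since $|\xi|\les\omega$, this implies \eqref{eq:grad}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}(a)}

We use Hironaka's theorem in the following local form; see \cite{Ati}, \cite[Chapter~7]{AGV} and \cite[Theorem~2.3]{Wat}.

\begin{theorem}[Resolution of singularities]
Let $F\not\equiv0$ be real-analytic near $y_0\in\R^d$, with $F(y_0)=0$. There are an arbitrarily small neighborhood $U$ of $y_0$, an analytic manifold $\widetilde U$, and a proper analytic map $\Pi:\widetilde U\to U$ with the following properties. The map $\Pi$ is a diffeomorphism from $\{F\circ\Pi\ne0\}$ onto $U\cap\{F\ne0\}$. Each point of $\Pi^{-1}(y_0)$ is the origin of coordinates $z$ in which $F\circ\Pi$ and $\det D\Pi$ are monomials times units, that is, times non-vanishing analytic functions.
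\end{theorem}

Covering the range of $b$ by intervals shows that $\sigma(\delta)\gtrsim\min(1,\delta)$. So the first inequality in \eqref{eq:an} follows from Proposition~\ref{pr:ed} if $t\le1$, and from \eqref{eq:late} if $\ep t\ge1$. Assume that $1\le t\le1/\ep$ and $\|g\|_{\Lip},\|\phi\|_{\Lip}\le1$.

\smallskip
\emph{Step 1: Reduction to monomial phases.}
Fix $y_0\in M$ and a core containing it. Let $F$ be the product of the following functions:
\begin{itemize}[leftmargin=*]
\item $b-b(y_0)$;
\item each $\p^\beta b$, $1\le|\beta|\le N$, that does not vanish identically near $y_0$;
\item $y_d$, if the chart is a boundary chart.
\end{itemize}
Resolve $F$, with $U\cap M$ inside the core. By unique factorization of analytic germs, each factor of $F$ pulls back to a monomial times a unit. After multiplying one coordinate by a unit, we have
\[
b\circ\Pi=b(y_0)\pm z^\gamma,\qquad|\det D\Pi|\approx|z^\nu|,
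\]
for multi-indices $\gamma\ne0$ and $\nu$. Since $\Pi$ is proper, finitely many cubes $(-\rho,\rho)^d$, on whose closures these representations hold, cover the preimage of a neighborhood of $y_0$. Finitely many such neighborhoods cover $M$. None of these choices depends on $\ep$ or $t$.

Insert partitions of unity, and split each cube into open orthants. The sign of $y_d\circ\Pi$ is constant on an orthant, so we may discard the orthants that are mapped outside $M$. After reflections, $\int_M\phi S_tg$ is, up to unimodular factors, a finite sum of integrals
\[
\mathcal I=\int_{(0,\rho)^d}e^{\pm itz^\gamma}z^\nu A(z)\,dz,\qquad A:=\varphi\cdot(a\phi)\circ\Pi,
\]
with $\varphi$ a fixed smooth function on $[0,\rho]^d$. The map $\Pi$ is injective on each orthant, so
\begin{equation}\label{eq:vol}
\int_{(0,\rho)^d}\mathbf 1_{\{tz^\gamma\le1\}}\,z^\nu\,dz\les\sigma(1/t).
\end{equation}

\emph{Step 2: Variation along coordinate lines.}
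Among the indices with $\gamma_i>0$, choose one that minimizes $p:=(\nu_i+1)/\gamma_i$, and call it $1$. Write $z=(s,z')$. We claim that, uniformly in $z'$,
\begin{equation}\label{eq:var}
\sup_s|A(s,z')|+\int_0^\rho|\p_sA(s,z')|\,ds\les\dec.
\end{equation}
Apply \eqref{eq:grad} with $v=\p_s\Pi$, which is bounded. It then suffices to bound the integral $\int_0^\rho|\Xi'|(1+\Xi^2)^{-1}ds$ when $\Xi$ is one of the functions $\xi_\beta\circ\Pi$ or $\zeta\circ\Pi$.

Each of these has the form $\Xi(s)=\mu s^ne(s)$. The integer $n\ge0$ is fixed, and $|e|\approx1$ and $|e'|\les1$ uniformly in $z'$. Only the real number $\mu$ depends on $t$ and $\ell$, and it also absorbs the powers of $z'$. Whatever its value,
\[
\int_0^\rho\frac{|\Xi'|}{1+\Xi^2}\,ds\les\int_0^\rho\Big(1+\frac ns\Big)\frac{|\mu|s^n}{1+\mu^2s^{2n}}\,ds\le\rho+\frac\pi2.
\]
This proves \eqref{eq:var}.

\smallskip
\emph{Step 3: Integration by parts.}
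Let $\tau=t\prod_{j\ge2}z_j^{\gamma_j}$. For $0\le x\le\rho$,
\[
\Big|\int_0^xe^{\pm i\tau s^{\gamma_1}}s^{\nu_1}\,ds\Big|=\frac1{\gamma_1}\Big|\int_0^{x^{\gamma_1}}e^{\pm i\tau r}r^{p-1}\,dr\Big|\les\min\big(1,\tau^{-\min(p,1)}\big).
\]
The last bound follows by splitting at $r=1/\tau$ and integrating by parts on $r\geq1/\tau$. With \eqref{eq:var}, we obtain
\[
|\mathcal I|\les\dec\int_{(0,\rho)^{d-1}}\min\big(1,\tau^{-\min(p,1)}\big)\prod_{j\ge2}z_j^{\nu_j}\,dz'.
\]
If $p\le1$, then $\min(1,\tau^{-p})\approx\int_0^\rho\mathbf 1_{\{\tau s^{\gamma_1}\le1\}}s^{\nu_1}ds$, and \eqref{eq:vol} gives $|\mathcal I|\les\dec\sigma(1/t)$. If $p>1$, the minimality of $p$ forces $\nu_j\ge\gamma_j$ for every $j$. In that case $|\mathcal I|\les\dec t^{-1}\les\dec\sigma(1/t)$. This proves the first inequality in \eqref{eq:an}.

\smallskip
\emph{Step 4: Comparison with the inviscid rate.}
We use Esseen's classical argument with the Fej\'er kernel. For any $\theta\in\R$,
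\[
\frac1t\int_{-t}^t\Big(1-\frac{|s|}t\Big)e^{is\theta}\int_Me^{-isb}\,dy\,ds=\int_M\Big(\frac{\sin(t(b-\theta)/2)}{t(b-\theta)/2}\Big)^2dy.
\]
The right-hand side is at least $\frac12|\{|b-\theta|\le1/t\}|$. The left-hand side is at most $\frac2t\int_0^t\Mix_0(s)\,ds$, as one sees by taking $g=\phi=1$. \qed

\subsection{Proof of Theorem~\ref{thm:2}(b)}

Take $N=1$. As before, we may assume that $1\le t\le1/\ep$. With $\mu=t\ell$, Proposition~\ref{pr:grad} gives
\[
|\nabla a|\les\dec\Big(1+\frac\mu{1+\mu^2|\nabla b|^2}+\frac\ell{\ell^2+\dist(y,\p M)^2}\Big),
\]
where the last term is absent if $\p M=\emptyset$. Localize with a fixed partition of unity. Away from the critical points, the bracket is bounded in $L^1$. One integration by parts along $\nabla b/|\nabla b|^2$ then gives $Ct^{-1}\dec$. The boundary term is of the same size, since $|a|\les\dec$.

Near a critical point, use Morse coordinates $z$ and factor out $\dec$. We must show that $|\int e^{-itQ}A\,dz|\les t^{-1}$, where $Q$ is a non-degenerate quadratic form, $A$ is supported in $\{|z|<1\}$, and
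\[
|A|\les1,\qquad|\nabla A(z)|\les G(|z|),\qquad G(r):=1+\frac\mu{1+\mu^2r^2}.
\]
The function $G$ is decreasing, and $\int_0^1G\les1$.

If $d\ge3$, integration by parts along $\nabla Q/|\nabla Q|^2$ gives the bound
\[
Ct^{-1}\int_{|z|<1}\big(|z|^{-2}+|z|^{-1}G(|z|)\big)\,dz\les t^{-1}.
\]
If $d=2$ and $Q=\pm|z|^2$, integrate by parts in the radial variable to obtain $Ct^{-1}(1+\int_0^1G)$.

It remains to treat $Q=z_1z_2$. The square $\max_i|z_i|\le t^{-1/2}$ contributes $O(t^{-1})$. By symmetry, it suffices to consider the sector $|z_1|\le z_2$, $t^{-1/2}\le z_2\le1$, where we integrate by parts in $z_1$. The interior term is at most $Ct^{-1}\int_0^1G(z_2)\,dz_2$. The boundary terms have modulus
\[
\frac1t\Big|\int_{t^{-1/2}}^1e^{\mp its^2}A(\pm s,s)\,\frac{ds}s\Big|.
\]
The integrals $\int_{t^{-1/2}}^xe^{\mp its^2}s^{-1}ds$ are uniformly bounded, and $A(\pm s,s)$ has variation $\les\int_0^1G$. So these terms are also $O(t^{-1})$. \qed

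\section{Future questions}

We mention three problems that our results leave open.
\begin{enumerate}[leftmargin=*,label=(\Roman*)]
\item Is $\sup_\ep\Mix_\ep(t)\les\Mix_0(t)$ for every analytic profile? At the endpoint $\alpha=1$, our bound may exceed the inviscid one by a logarithm.
\item For $d\ge2$, do inviscid $H^1\to H^{-1}$ rates persist? Our argument needs Lipschitz data and observables.
\item Does Theorem~\ref{thm:2}(a) have an analogue for smooth profiles satisfying Assumption~\ref{as:b}? Proposition~\ref{pr:grad} holds for them, so what is missing is an estimate for oscillatory integrals.
\end{enumerate}

\appendix

\section{Pointwise dissipation and regularity}\label{app:ed}

We begin with a contraction estimate over a single time step.

\begin{lemma}\label{lem:step}
If $0<\ep\tau\le1$, then $|S_\tau g(y)|\le\big(1-c\min(1,\omega(\tau,y))^2\big)\|g\|_\infty$.
\end{lemma}

\begin{proof}
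The semigroup contracts $L^\infty$, and $\omega(\cdot,y)$ is continuous and vanishes at zero. After decreasing $\tau$, we may therefore assume that $\delta:=\omega(\tau,y)\le1$. Let $\|g\|_\infty=1$, $r=\sqrt{\ep\tau}$, $B=B(y,2r)$ and $\vartheta=1-|u(\tau,y)|^2$. We must show that $\vartheta\gtrsim\delta^2$.

The function $H=1-|u|^2\ge0$ solves $(\p_s-\ep\Delta)H=2\ep|\nabla u|^2$ with Neumann conditions. Duhamel's formula and the lower bound in \eqref{eq:heat} give
\begin{equation}\label{eq:def}
\sup_{0<s\le\tau/2}\fint_BH(s)+\frac1\tau\int_0^{\tau/2}V(s)^2\,ds\les\vartheta,\qquad V(s)^2:=r^2\fint_B|\nabla u(s)|^2.
\end{equation}
Choose $z_1,z_2\in B(y,r)$ with $b(z_1)-b(z_2)=\delta/\tau$. By Lemma~\ref{lem:osc}, $|\nabla b|\les\delta/(\tau r)$ on $B$. Hence there are Lipschitz probability densities $\chi_j$, supported in $B(z_j,cr)\subset B$ and satisfying $|\chi_j|+r|\nabla\chi_j|\les r^{-d}$, whose averages $b_j=\int\chi_jb$ obey
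\[
\delta/2\le\tau(b_1-b_2)\le3\delta/2.
\]
The averages $u_j(s)=\int\chi_ju(s)$ satisfy
\[
\dot u_j+ib_ju_j=-\ep\int\nabla\chi_j\cdot\nabla u-i\int\chi_j(b-b_j)\Big(u-\fint_Bu\Big).
\]
For $s\le\tau/2$, the Poincar\'e inequality and \eqref{eq:def} now give
\[
|\dot u_j+ib_ju_j|\les V/\tau,\qquad|u_1-u_2|\les V,\qquad1-|u_1|\les\vartheta+V.
\]
By \eqref{eq:def}, there are $s_1\in(0,\tau/6)$ and $s_2\in(\tau/3,\tau/2)$ with $V(s_1)+V(s_2)\les\sqrt\vartheta$. Integrating between these times,
\[
u_j(s_2)=e^{-ib_j(s_2-s_1)}u_j(s_1)+O(\sqrt\vartheta).
\]
We subtract the two identities and use that $|u_1-u_2|\les\sqrt\vartheta$ at both times. This gives
\[
\big|e^{-i(b_1-b_2)(s_2-s_1)}-1\big|\,(1-C\sqrt\vartheta)\les\sqrt\vartheta.
\]
Since $(b_1-b_2)(s_2-s_1)\in[\delta/12,\delta]$, we conclude that $\vartheta\gtrsim\delta^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:ed}]
For $\tau=1/\lambda_\ep$ we have $\ep\tau\le1$ and $\omega(\tau,y)\gtrsim\tau(\ep\tau)^{(N+1)/2}=1$ at every $y$. Iterating Lemma~\ref{lem:step} gives the $L^\infty$ bound. The $L^1$ bound follows by the symmetry of $\Gamma_t$.

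Now let $\ep t\le1$, $\|g\|_\infty\le1$ and $\omega=\omega(t,y)\ge1$. Set
\[
n=\lfloor\omega^{2/(3N+5)}\rfloor,\qquad\tau=t/n,\qquad r=\ell/\sqrt n.
\]
For $z\in B(y,n\ell)$ we have $B(y,\ell)\subset B(z,2n^{3/2}r)$. Lemma~\ref{lem:osc} then gives $\omega\les n^{(3N+5)/2}\omega(\tau,z)$, so that $\omega(\tau,z)\gtrsim1$.

For $0\le j\le n$, let $A_j$ be the supremum of $|u(j\tau)|$ over $B(y,(n-j)\ell)$. Given $z\in B(y,(n-j-1)\ell)$, split $u(j\tau)$ into its parts inside and outside $B(z,\ell)$. Apply Lemma~\ref{lem:step} to the first part and \eqref{eq:heat} to the second. As $\ell^2/r^2=n$, we obtain
\[
A_{j+1}\le(1-c)A_j+Ce^{-n/C}.
\]
Hence $|u(t,y)|=A_n\les e^{-c'n}\les_K(1+\omega)^{-2K}$. The resulting bound on $|u(t,y)|$ is trivial for $\omega\le1$. Take its geometric mean with the $L^\infty$ bound, and then the supremum over $g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
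Fix $0<s\le t$ and $z\in M$. Let $r=\sqrt{\ep s}$, $\omega_*=\omega(s,z)$ and $Q=[s/2,s]\times B(z,r)$. For a constant $g_0$, the function $U(s')=e^{ib(z)s'}u(s')-g_0$ solves
\begin{equation}\label{eq:U}
(\p_{s'}-\ep\Delta)U=-i(b-b(z))(U+g_0)
\end{equation}
with Neumann conditions. Rescale $Q$ to unit size. The rescaled metric has uniformly bounded derivatives, and the rescaled potential has Lipschitz norm $\les\omega_*$ by Lemma~\ref{lem:osc}.

We apply the local parabolic estimates in the interior and at a Neumann boundary \cite{Lie}. On a smaller cylinder, the $W^{2,1}_p$ estimate bounds a H\"older norm of $U$ by $C(\sup_Q|U|+\omega_*\sup_Q|u|)$. Inserting this in the Schauder estimate, we find
\begin{equation}\label{eq:sch}
r|\nabla u(s,z)|+r^2|\nabla^2u(s,z)|\les(1+\omega_*)\Big(\sup_Q|U|+\omega_*\sup_Q|u|\Big).
\end{equation}

If $s\ge t/2$, take $g_0=0$. By \eqref{eq:W1}, we have $\sup_Q|u|\les EW(z)$ and $(1+\omega_*)^2\les(1+\omega)^2W(z)$. Since $r\approx\ell$, this gives the second bound of the lemma.

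For general $s$, take $g_0=g(z)$. We have
\[
|g-g(z)|\le\dist(\cdot,z),\qquad s|b-b(z)|\les\omega_*(1+\dist(\cdot,z)/r)^{N+1}.
\]
Duhamel's formula for \eqref{eq:U}, together with \eqref{eq:heat} and $|u|\le1$, yields $\sup_Q|U|\les r+\omega_*$. Moreover, $r\le(s/t)^{1/2}$ and $\omega_*\le(s/t)\,\omega(t,z)$. So the right-hand side of \eqref{eq:sch} is $\les(s/t)^{1/2}(1+\omega(t,z))^2$. Multiplying by $\ell^2/r^2=t/s$ and using \eqref{eq:W1} gives the first bound.
\end{proof}

\section{A continuous profile without uniform mixing}

We prove Proposition~\ref{pr:rough}. The profile will have the same distribution as $b(y)=y$, but diffusion will average it to a staircase, which produces echoes.

Divide $\mathcal J_n=[2^{-n},2^{1-n}]$, $n\ge1$, into equal cells of length $h_n$. Take $h_n$ so small that $t_n:=2\pi/h_n$ satisfies $\psi(t_n)\le8^{-n}$. On each cell $\mathcal C=[p,p+h_n]$, let $b$ be the zigzag from $p$ to $p+h_n$ with $q_n$ linear pieces of equal length, each mapping onto $\mathcal C$. The odd integer $q_n$ is chosen below. With $b(0)=0$, the profile is continuous.

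The map $b$ preserves Lebesgue measure on every cell. For $y\in\mathcal C$, it follows that
\[
\int_0^ye^{-itb}\,dy'=\int_0^pe^{-its}\,ds+\theta\int_{\mathcal C}e^{-its}\,ds+\frac1{q_n}\int_{\mathcal C'}e^{-its}\,ds,
\]
where $\theta\in[0,1]$ and $\mathcal C'\subset\mathcal C$ is an interval. This has modulus at most $6/t$, and the inviscid bound follows by integration by parts.

Now let $\ep>0$ and $g=1$. Then $|u|\le1$ and $\ep\int_0^\infty\|u'\|_{L^2}^2\,ds\le1/2$. On a cell of $\mathcal J_n$, put $\bar b=p+h_n/2$ and $\Psi(y)=\int_p^y(b-\bar b)$, so that $|\Psi|\le1/q_n$. Fix $\varphi\in C_c^\infty(\mathcal C)$ with $0\le\varphi\le1$ and $\int\varphi\ge0.9h_n$, using translates on the other cells. The quantity $m(t)=\int\varphi u$ satisfies
\[
\dot m+i\bar bm=\ep\int\varphi''u+i\int\Psi\,(\varphi u)'.
\]
Consequently,
\[
|m(t)-e^{-it\bar b}m(0)|\le\ep t\|\varphi''\|_{L^1}+q_n^{-1}\big(t\|\varphi'\|_{L^1}+\sqrt{t/\ep}\big).
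\]
Choose first $\ep_n\le1/n$, and then $q_n$, so that the right-hand side is at most $0.1h_n$ at $t=t_n$. These choices do not depend on $b$ outside $\mathcal J_n$. We obtain
\[
\Big|\int_{\mathcal C}u(t_n)\,dy-h_ne^{-it_n\bar b}\Big|\le0.3h_n.
\]
Since $t_nh_n=2\pi$, the number $e^{-it_n\bar b}$ is the same for all cells of $\mathcal J_n$. Hence $|\int_{\mathcal J_n}u(t_n)|\ge0.7\cdot2^{-n}$.

Let $\phi$ be the trapezoidal function supported in $\mathcal J_n$ that equals $1$ on its middle half. Then $|\int\phi\,u(t_n)|\ge0.45\cdot2^{-n}$ and $\|\phi\|_{\Lip}\les2^n$. Therefore $\Mix_{\ep_n}(t_n)\gtrsim4^{-n}\ge2^n\psi(t_n)$. \qed

\end{document}
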